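\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TK}{\mathrm{T}K}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}

\title{Balanced subdivisions in graphs with arbitrary forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Jin, Yang and Yang proved that $K_{s,t}$-free graphs of average degree $d$ contain balanced subdivisions of cliques of order $\Omega(d^{\frac{s}{2(s-1)}})$, and asked what happens for other forbidden graphs. We show that balance costs only absolute constant factors, whatever is forbidden. If $G$ has average degree $d\ge k$ and all its subgraphs of average degree at least $d/800$ contain a subdivision of $K_k$, then $G$ contains a balanced subdivision of $K_{\Omega(k)}$.

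The method also gives bounds that are new even without balance. We determine the optimal bound in terms of average degree and crux, in the whole range of both parameters. We extend the bound $\Omega(d^{\frac{s}{2(s-1)}})$ to every forbidden bipartite graph whose degrees on one side are at most $s$. For a forbidden family with Tur\'an number $O(n^{1+\tau})$ we obtain $\Omega(\min\{d,d^{1/(2\tau)}/\sqrt{\log\log d}\})$, and we show that for $\tau\ge1/2$ the denominator cannot be replaced by a constant.
\end{abstract}

\section{Introduction}

We write $\TK_k$ for a \emph{subdivision} of $K_k$, that is, $k$ \emph{branch vertices} joined in pairs by internally disjoint paths. The subdivision is \emph{balanced} if all these paths have the same length. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} proved that average degree $d$ forces a $\TK_{\Omega(\sqrt d)}$, which is optimal for $K_{d,d}$. Settling a conjecture of Mader, Liu and Montgomery \cite{LM17} improved the order to $\Omega(d^{\frac{s}{2(s-1)}})$ for $K_{s,t}$-free graphs, where $t\ge s\ge2$.

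\subsection{Balanced subdivision}

Thomassen \cite{Th} conjectured that large average degree forces a balanced $\TK_k$. Liu and Montgomery \cite{LM23} proved this, and Wang \cite{W} obtained a nearly optimal bound. The right order was found by Luan, Tang, Wang and Yang and by Gil Fern\'andez, Hyde, Liu, Pikhurko and Wu.

\begin{theorem}[\cite{GHLPW,LTWY}]\label{sqrt}
Every graph of average degree $d$ contains a balanced $\TK_{\Omega(\sqrt d)}$.
\end{theorem}

The $C_4$-free case was also treated in \cite{LTWY}. Hou, Jin, Yang and Yang then proved the balanced form of the full Liu--Montgomery theorem.

\begin{theorem}[\cite{HJYY}]\label{hjyy}
For fixed $t\ge s\ge2$, every $K_{s,t}$-free graph of average degree $d$ contains a balanced $\TK_{\Omega(d^{s/(2(s-1))})}$.
\end{theorem}

Both \cite{LM17} and \cite{HJYY} end by asking about other forbidden bipartite graphs. In each case above, the balanced bound turned out to match the unbalanced one. Our main result shows that this is a general phenomenon.

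\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $G$ have average degree $d\ge k$. If every subgraph of $G$ of average degree at least $d/800$ contains a $\TK_k$, then $G$ contains a balanced $\TK_{ck}$.
\end{theorem}

For a family $\cH$ of graphs, let $f_\cH(d)$ be the largest integer $k\le d$ such that every $\cH$-free graph of average degree at least $d$ contains a $\TK_k$. Define $f^{\rm bal}_\cH(d)$ in the same way for balanced subdivisions. If $\cH$ consists of one graph containing a cycle, the restriction $k\le d$ is immaterial, because there are regular graphs of large girth. Since $\cH$-freeness passes to subgraphs, Theorem~\ref{main} gives the following.

\begin{corollary}\label{classes}
For every family $\cH$ and every $d$, we have $\lfloor c\,f_\cH(d/800)\rfloor\le f^{\rm bal}_\cH(d)\le f_\cH(d)$.
\end{corollary}

Thus the balanced and unbalanced problems have the same answer up to absolute constant factors in the degree and the order. This includes the many graphs whose Tur\'an number is unknown. Theorem~\ref{hjyy} is the case $\cH=\{K_{s,t}\}$, combined with \cite{LM17}.

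\subsection{Explicit bounds}

The \emph{$\alpha$-crux} of $G$ is the least order of a subgraph with average degree at least $\alpha d(G)$; see \cite{crux}. Liu and Montgomery \cite{LM17} conjectured that average degree $d$ and $\frac1{100}$-crux $N$ force a clique subdivision of order $\Omega(\min\{d,\sqrt{N/\log N}\})$. Im, Kim, Kim and Liu \cite{IKKL} proved this up to a power of a double logarithm. Yang and Yang \cite{YY} removed that factor, using the $\alpha$-crux with $\alpha\le1/90000$. We obtain a balanced subdivision, the original value of $\alpha$, and a sharper logarithm.

\begin{theorem}\label{cruxthm}
Every graph with average degree $d$ and $\frac1{100}$-crux $N$ contains a balanced clique subdivision of order
\[
\Omega\left(\min\left\{d,\sqrt{\frac{N}{\log(2+N/d)}}\right\}\right).
\]
\end{theorem}

This is optimal for all orders of magnitude of $d$ and $N$, even without balance (see Section~\ref{sharp}).

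Now suppose that $\ex(n,\cH)=O(n^{1+\tau})$. The natural target for $\cH$-free graphs is $\min\{d,d^{1/(2\tau)}\}$. It was reached up to a polylogarithmic factor in \cite{IKKL}, and the theorem of \cite{YY} gives $\Omega(\min\{d,d^{1/(2\tau)}/\sqrt{\log d}\})$. Neither result yields a balanced subdivision.

\begin{theorem}\label{explicit}
Let $G$ have sufficiently large average degree $d$.
\begin{enumerate}
\item[$(1)$] Fix $s\ge2$ and a bipartite graph $H$ whose degrees on one side are at most $s$. If $G$ is $H$-free, then it contains a balanced clique subdivision of order $\Omega(d^{\frac{s}{2(s-1)}})$.
\item[$(2)$] Fix $0<\tau<1$ and a family $\cH$ with $\ex(n,\cH)=O(n^{1+\tau})$. If $G$ is $\cH$-free, then it contains a balanced clique subdivision of order $\Omega(\min\{d,d^{1/(2\tau)}/\sqrt{\log\log d}\})$.
\end{enumerate}
\end{theorem}

Part (1) is optimal whenever $\ex(n,H)=\Theta(n^{2-1/s})$, since a $\TK_k$ in a bipartite graph has $\Omega(k^2)$ vertices. For $\tau<1/2$, part (2) gives the optimal order $\Omega(d)$. For $\tau\ge1/2$, the natural target is in fact false for general families.

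\begin{theorem}\label{counter}
For every $\tau\in[1/2,1)$ there are a family $\cH$ with $\ex(n,\cH)=O(n^{1+\tau})$ and $\cH$-free graphs with average degree $d\to\infty$ whose largest clique subdivision has order $o(d^{1/(2\tau)})$.
\end{theorem}

We do not know whether this can happen for a single forbidden graph.

\subsection{Ideas and organization}

We use simplified forms of the units and adjusters of Liu and Montgomery \cite{LM17,LM23}. Very sparse expanders are covered by a result of Wang \cite{W}. In the remaining range there are three new ingredients.

First, we choose an expander whose scale is its own crux, so a constant proportion of a smallest dense subgraph can be deleted harmlessly. Second, we build the units inside that subgraph, cutting each one out of a different unbalanced subdivision. Their legs are then short simply because they are disjoint. Third, we join the units by random walks obtained from the max-flow min-cut theorem. The $\ell^2$ norms of these walks are bounded with no logarithmic loss.

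Section~\ref{prelim} collects the tools and derives Theorems~\ref{main} and~\ref{cruxthm} from three lemmas, which are proved in Section~\ref{lemmas}. Section~\ref{apps} proves Theorems~\ref{explicit} and~\ref{counter}, and Section~\ref{remarks} lists what remains open.

\section{Preliminaries}\label{prelim}

We write $|G|$, $e(G)$, $d(G)$ and $\delta(G)$ for the order, size, average degree and minimum degree of $G$. Let $\Gamma(X)$ be the set of vertices with a neighbour in $X$, and let $\Gamma[X]=X\cup\Gamma(X)$. For a function $f$ on the vertices and a set, path or walk $X$, let $f(X)$ be the sum of $f$ over the distinct vertices of $X$. Norms refer to counting measure unless stated otherwise. Logarithms are natural unless a base is shown, $\log^+x=\max\{0,\log x\}$, and $\TK_x$ means $\TK_{\lfloor x\rfloor}$. We often use that a graph of average degree at least $2x$ has a subgraph of minimum degree at least $x$.

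\subsection{Koml\'os--Szemer\'edi expander}

A graph $G$ is an \emph{$(\varepsilon_1,\kappa)$-expander} if $|\Gamma(X)\setminus X|\ge\varepsilon_1|X|/\log^2(15|X|/\kappa)$ whenever $\kappa/2\le|X|\le|G|/2$.

\begin{theorem}\label{known}
There is $\varepsilon_1>0$ for which both of the following hold.
\begin{enumerate}
\item[$(1)$] {\rm(\cite{KS})} For every $\kappa>0$, every graph $G$ contains an $(\varepsilon_1,\kappa)$-expander $F$ with $d(F)\ge d(G)/2$ and $\delta(F)\ge d(F)/2$.
\item[$(2)$] {\rm(\cite{W})} For $0<\varepsilon_2<1/5$ and $s\ge20$ there are $c,d_0>0$ such that, if $d_0\le d<\log^sn$, then every $n$-vertex bipartite $(\varepsilon_1,\varepsilon_2d)$-expander of minimum degree at least $d$ contains a balanced $\TK_{cd}$.
\end{enumerate}
\end{theorem}

Wang's lemma also assumes that there is no $\TK_{d/2}$ with all paths of length two. Such a subdivision is balanced, so the assumption can be dropped. Pass to a bipartite subgraph with half the edges, apply (1) with $\kappa=d/80$, and apply (2) with $(d/8,1/10,100)$ in place of $(d,\varepsilon_2,s)$. This gives the following.

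\begin{corollary}\label{reduce}
There is $c_0>0$ such that every graph of sufficiently large average degree $d$ contains either a balanced $\TK_{c_0d}$ or a bipartite subgraph $G_0$ with $d(G_0)\ge d/4$ and $\log|G_0|\le d^{1/100}$.
\end{corollary}

Call a graph \emph{$(N,a)$-sparse} if all its subgraphs with fewer than $N$ vertices have average degree less than $a$.

\begin{definition}
Let $\eta(x)=\frac{1}{200}(1+\log^+(x/N))^{-2}$. An $n$-vertex graph $G$ with $d(G)=D$ is an \emph{$(N,a)$-crux expander} if the following hold.
\begin{enumerate}
\item[(A1)] $\delta(G)\ge D/2$.
\item[(A2)] $G$ is $(N,a)$-sparse and has an $N$-vertex subgraph of average degree at least $a$.
\item[(A3)] If $X,Z$ are disjoint, $0<|X|=x\le0.9n$ and $|Z|\le\eta(x)x$, then at least $\eta(x)Dx$ edges join $X$ to $V(G)\setminus(X\cup Z)$.
\end{enumerate}
\end{definition}

The function $\eta$ is non-increasing. Since $\lambda/(1+\log\lambda)^2\ge e/4$ for $\lambda\ge1$, we have
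\begin{equation}\label{eta}
\eta(x)x\ge N/400\qquad\text{for }x\ge N/2.
\end{equation}
The next proof follows the potential argument of \cite{KS} (see also \cite{HKL}), but lets the scale vary with the subgraph.

\begin{lemma}\label{expander}
If $d(G_0)\ge4a>0$, then $G_0$ contains, for some $N$, an $(N,a)$-crux expander $G$ with $d(G)\ge d(G_0)/2$.
\end{lemma}

\begin{proof}
For $F\subseteq G_0$ with $d(F)\ge a$, let $N(F)$ be the least order of a subgraph of $F$ of average degree at least $a$. Put $\Phi(\lambda)=1+1/(1+\log\lambda)$ for $\lambda\ge1$. Choose $G$ among these graphs $F$ to maximize $d(F)\Phi(|F|/N(F))$, and write $n=|G|$, $D=d(G)$ and $N=N(G)$. Then (A2) holds, and $D\ge d(G_0)/2\ge2a$ because $1<\Phi\le2$.

If $0<|Y|<N$, then $d(G[Y])<D/2$. If $|Y|\ge N$, then
\begin{equation}\label{pot}
d(G[Y])\le D\,\frac{\Phi(n/N)}{\Phi(|Y|/N)}.
\end{equation}
This is clear when $d(G[Y])<a$. Otherwise it follows from maximality, as $N(G[Y])\ge N$ and $\Phi$ is decreasing. In particular no subgraph has average degree above $D$, which gives (A1).

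For (A3), let $Y=X\cup Z$, so $|Y|\le1.005x\le0.91n$. If $\lambda=|Y|/N\ge1$, then
\[
\Phi(\lambda)-\Phi(n/N)\ge\Phi(\lambda)-\Phi(\lambda/0.91)\ge\frac{0.08}{(1+\log\lambda)^2}\ge6\eta(x).
\]
Hence $d(G[Y])\le(1-3\eta(x))D$, whether or not $|Y|\ge N$. Every edge not counted in (A3) lies in $G-X$ or in $G[Y]$. So the number of edges counted is at least
\[
\tfrac D2\bigl(n-(n-x)-(1-3\eta(x))(1+\eta(x))x\bigr)\ge\eta(x)Dx.\qedhere
\]
\end{proof}

\subsection{Sparse graphs and random walks}

Statements like the next one appear in \cite{IKKL,YY}.

\begin{lemma}\label{sparse}
Let $F$ be $(N,a)$-sparse.
\begin{enumerate}
\item[$(1)$] Every set $U$ of fewer than $N/2$ vertices meets at most $a|F|$ edges.
\item[$(2)$] If $\delta(F)\ge3a$, then $|\Gamma[X]|\ge\min\{3|X|,N\}$ for every $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a uniformly random set of $|U|$ vertices. Each edge meeting $U$ lies in $F[U\cup R]$ with probability at least $|U|/|F|$, and this graph has at most $a|U|$ edges. This proves (1). For (2), the set $\Gamma[X]$ spans at least $3a|X|/2$ edges. If it has fewer than $3|X|$ vertices, its average degree exceeds $a$, so it has at least $N$ vertices.
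\end{proof}

For positive reals $x_1\le\dots\le x_r$, we say that $F$ \emph{expands along} $(x_1,\dots,x_r)$ if
\[
|\Gamma[X]|\ge x_{i+1}\min\{1,|X|/x_i\}\qquad\text{for all }X\subseteq V(F)\text{ and }i<r.
\]
Our walks are allowed to stay at a vertex. The \emph{load} of a random walk $W$ is the function $p(z)=\Pr(z\in W)$. Thus $\Pr(W\text{ meets }Z)\le p(Z)$, and $\E g(W)=\langle p,g\rangle$ for every function $g$.

\begin{lemma}\label{walk}
Suppose that $F$ expands along $(x_1,\dots,x_r)$, and let $\mu$ be a probability distribution on $V(F)$ with $\|\mu\|_\infty\le1/x_1$. There is a random walk $w_1\dots w_r$ such that $w_1$ has law $\mu$ and $\Pr(w_i=z)\le1/x_i$ for all $i,z$. Its load satisfies
\[
\|p\|_1\le r,\qquad\|p\|_\infty\le r/x_1,\qquad\|p\|_2\le\textstyle\sum_ix_i^{-1/2}.
\]
\end{lemma}

\begin{proof}
Suppose the law $\mu_i$ of $w_i$ has $\|\mu_i\|_\infty\le1/x_i$. For every $X$,
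\[
\mu_i(X)\le\min\{1,|X|/x_i\}\le|\Gamma[X]|/x_{i+1}.
\]
By max-flow min-cut, the mass at each vertex $z$ can be distributed over $\Gamma[\{z\}]$ so that no vertex receives more than $1/x_{i+1}$ in total. This defines the next step. The bounds follow from $p\le\sum_i\mu_i$ and $\|\mu_i\|_2^2\le\|\mu_i\|_\infty$.
\end{proof}

\subsection{Main tools and overview}

\begin{definition}
A \emph{$q$-unit} consists of a \emph{core} vertex $v$, $q$ paths of positive length starting at $v$, called \emph{legs}, and pairwise disjoint vertex sets $E_1,\dots,E_q$ of size $q$. The legs are disjoint apart from $v$, and every vertex of $E_h$ is adjacent to the last vertex of the $h$-th leg. The sets $E_h$ may meet the legs. The \emph{interior} of the unit is the union of its legs. A \emph{$q$-bouquet} is a family of $q$ such units with pairwise disjoint interiors.
\end{definition}

The first two lemmas produce bouquets, from subdivisions and from expansion respectively. The third turns a bouquet into a balanced subdivision.

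\begin{lemma}\label{fromTK}
Let $Q$ be bipartite with $d(Q)\ge8a>0$. If every subgraph of $Q$ of average degree at least $a$ contains a $\TK_{13q}$, then $Q$ contains a $q$-bouquet.
\end{lemma}

\begin{lemma}\label{fromgrowth}
Let $F$ be $(N,a)$-sparse, with $d(F)\ge8a$ and $a\ge200q$. Let $x_1=a$, let $x_{i+1}\ge2x_i$ for $i<r$, and let $\min\{x_r,N\}\ge8q^2r$. If every subgraph of $F$ of minimum degree at least $3a$ expands along $(x_1,\dots,x_r)$, then $F$ contains a $q$-bouquet with legs of length at most $r$.
\end{lemma}

\begin{lemma}\label{embed}
Let $C$ be a sufficiently large integer, and let $q=Ck$, $d\ge Cq$ and $k\ge d^{1/3}$. Let $G$ be an $n$-vertex bipartite $(N,d/100)$-crux expander with $d(G)\ge d/8$ and $\log n\le d^{1/100}$. If $G$ contains a $q$-bouquet whose legs have average length at most
\[
\ell_0:=\min\{N/q^2,\ 64\log_2d\},
\]
then $G$ contains a balanced $\TK_k$.
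\end{lemma}

Put $r(N,a)=1+\lfloor\log_2^+(N/a)\rfloor$. By Lemma~\ref{sparse}(2), an $(N,a)$-sparse graph of minimum degree at least $3a$ expands along $x_i=2^{i-1}a$, $i\le r(N,a)$. The last term is at least $N/2$, so Lemma~\ref{fromgrowth} has the following consequence.

\begin{corollary}\label{fromcrux}
If $F$ is $(N,a)$-sparse, $d(F)\ge8a$, $a\ge200q$ and $N\ge16q^2r(N,a)$, then $F$ contains a $q$-bouquet with legs of length at most $r(N,a)$.
\end{corollary}

\begin{proposition}\label{core}
Let $C$ be a sufficiently large integer, let $k\ge1$ be an integer, and put $q=Ck$. Let $G^*$ have average degree $d\ge Cq$, and put $a=d/100$. Then $G^*$ contains a balanced $\TK_k$ if either of the following holds.
\begin{enumerate}
\item[$(1)$] Every bipartite subgraph of $G^*$ of average degree at least $a$ contains a $q$-bouquet.
\item[$(2)$] $G^*$ is $(N_0,a)$-sparse for some $N_0\ge16q^2r(N_0,a)$.
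\end{enumerate}
\end{proposition}

\begin{proof}
Note that $d\ge C^2$ is large. By Theorem~\ref{sqrt} we may assume $k\ge d^{1/3}$. By Corollary~\ref{reduce} and Lemma~\ref{expander}, we may assume that $G^*$ contains a bipartite $(N,a)$-crux expander $G$ with $d(G)\ge d/8$ and $\log|G|\le d^{1/100}$. It remains to find the bouquet required by Lemma~\ref{embed}.

Let $N_1=64q^2\log_2d$, so that $r(N_1,a)\le4\log_2d$. If $N\ge N_1$, apply Corollary~\ref{fromcrux} to $G$ with $N_1$. Otherwise $\ell_0=N/q^2$. Under (1), take a bouquet in the $N$-vertex subgraph given by (A2); its $q^2$ legs have total length at most $N$. Under (2) we have $N_0\le N$, and Corollary~\ref{fromcrux} with $N_0$ gives legs of length at most $N_0/(16q^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k'=\lfloor k/C^2\rfloor$, which we may assume is positive, and let $q=Ck'$. Then $13q\le k$ and $Cq\le d$. Lemma~\ref{fromTK} with $a=d/800$ verifies condition (1) of Proposition~\ref{core}. Hence $G$ contains a balanced $\TK_{k'}$.
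\end{proof}

\begin{proof}[Proof of Theorem~\ref{cruxthm}]
The graph is $(N,d/100)$-sparse, and $r(N,d/100)=O(\log(2+N/d))$. Apply Proposition~\ref{core}(2) with the largest admissible $k$. If there is none, the claimed order is bounded and the statement is trivial.
\end{proof}

\section{Proofs of Lemmas \ref{fromTK}, \ref{fromgrowth} and \ref{embed}}\label{lemmas}

\subsection{Building units}

\begin{proof}[Proof of Lemma~\ref{fromTK}]
Put $m=13q$, $m'=\lceil m/2\rceil$ and $e=e(Q)\ge4a|Q|$. A $\TK_m$ in $Q$ contains a $\TK_{m'}$ with all branch vertices on one side. Each path of the latter has an internal vertex, so it has at least $m^2/8$ vertices. Hence $Q$ is $(m^2/8,a)$-sparse.

Let $Z$ be the set of vertices of degree greater than $32e/m^2$. Then $|Z|<m^2/16$, so $Z$ meets at most $e/4$ edges by Lemma~\ref{sparse}(1). Define the \emph{weight} of a vertex set to be the sum of its degrees in $Q$. We choose units one at a time, each with interior of weight at most $e/(2q)$.

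Suppose fewer than $q$ have been chosen, and let $U$ be the union of their interiors. Then $Q-Z-U$ has at least $e/4$ edges, so its average degree is at least $a$. It therefore contains a copy $T$ of $\TK_{m'}$ with all branch vertices on one side.

Choose distinct branch vertices $v,z_1,\dots,z_q$ uniformly at random, and take the $v$--$z_h$ paths of $T$ as legs. Since $\binom{m'}2\ge m^2/10$, their internal vertices have expected total weight at most $20qe/m^2$. The $q+1$ chosen branch vertices have weight at most $64qe/m^2$. So some choice has total weight at most $84qe/m^2\le e/(2q)$.

Finally, fix $q$ further branch vertices, and let $E_h$ consist of the neighbours of $z_h$ on the paths of $T$ leading to them. These are internal vertices of distinct paths, so the sets $E_h$ are disjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fromgrowth}]
Suppose fewer than $q$ units have been chosen. Their interiors have at most $2q^2r<N/2$ vertices in total. By Lemma~\ref{sparse}(1), the rest of $F$ has average degree at least $6a$, so it contains a subgraph $F'$ with $\delta(F')\ge3a$. We find the next unit in $F'$.

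Fix $v\in V(F')$. Let $W=w_1\dots w_r$ be the walk in $F'$ from Lemma~\ref{walk}, started at a uniformly random neighbour of $v$. Its load satisfies $\E p(W)=\|p\|_2^2\le12/a$. We add legs $P$ with $p(P-v)\le48/a$, together with their sets $E_h$, one at a time.

Suppose there are fewer than $q$ legs so far, and let $E$ be the union of their sets $E_h$. Let $B$ be the set of vertices with fewer than $q$ neighbours in $F'$ outside $E$. Each vertex of $B$ has at least $2a$ neighbours in $E$. If $|B|\ge|E|>0$, then $E$ and $|E|$ vertices of $B$ span a graph with fewer than $N$ vertices and average degree at least $a$, a contradiction. Thus $|B\cup\{v\}|\le q^2$. Consequently:
\begin{itemize}
\item $p(W)>48/a$ with probability at most $1/4$;
\item $W$ meets an earlier leg outside $v$ with probability at most $48q/a\le1/4$;
\item $w_r\in B\cup\{v\}$ with probability at most $q^2/x_r\le1/8$.
\end{itemize}
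Take an outcome avoiding all three events. The walk $vw_1\dots w_r$ contains a $v$--$w_r$ path of length at most $r$, which is the new leg. Any $q$ neighbours of $w_r$ outside $E$ form its set.
\end{proof}

\subsection{Proof of Lemma \ref{embed}}

Write $D=d(G)$ and $a=d/100$. Since $\ell_0\ge1$, we have $N\ge q^2$. Put
\[
t=2k,\qquad\ell=\lfloor4\ell_0\rfloor,\qquad M=\lceil\log(n/k^2)\rceil,\qquad L=M^4,\qquad\Lambda=2\ell+10L.
\]
Then $2\log C\le M\le2d^{1/100}$, so $M$ is large. All paths of our subdivision will have length $\Lambda$. Implied constants in this proof are absolute and independent of $C$.

At least half of the units have average leg length at most $2\ell_0$, and each of those has at least $q/2$ legs of length at most $\ell$. Keep $t$ of these units whose cores $v_1,\dots,v_t$ lie on the same side of $G$, and keep only their legs of length at most $\ell$. The union $I$ of the kept legs satisfies $|I|\le2tq\ell\le16N/C$.

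\subsubsection{Building adjusters}

An \emph{adjuster} consists of a vertex set $A$, called its \emph{body}, distinct vertices $u,u'\in A$, and disjoint sets $S\subseteq\Gamma(u)\setminus A$ and $S'\subseteq\Gamma(u')\setminus A$ of size $M^{12}$. We require that $|A|\le22\ell+M^6$, and that $G[A]$ contains a $u$--$u'$ path of every length in $[L,\Lambda]$ having the parity of $\mathrm{dist}(u,u')$.

We distinguish the \emph{long case} $\ell\ge M^6$ from the \emph{short case} $\ell<M^6$. The construction below uses the breadth-first search idea of \cite{BS,V}.

\begin{claim}\label{adj}
The graph $G-I$ contains $60t^2$ pairwise disjoint adjusters in the long case, and $3t^2M^5$ in the short case.
\end{claim}

\begin{proof}
We choose them greedily. Let $Z$ consist of $I$ and the adjusters already found. In the long case their bodies have at most $1380t^2\ell=O(N/C^2)$ vertices. So in both cases
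\[
|Z|\le N/1600+k^2M^{18}\le\eta(n)n/2.
\]
Here we used \eqref{eta}, $n\ge k^2e^{M-1}$ and $\eta(n)\ge\frac1{200}(1+M)^{-2}$. Applying (A3) to $\lceil n/2\rceil$ vertices outside $Z$ gives $d(G-Z)\ge\eta(n)D\ge2d^{0.9}$. Take $F\subseteq G-Z$ with $\delta(F)\ge d^{0.9}$.

Fix $u\in V(F)$. Let $V_j$ be the set of vertices at distance $j$ from $u$ in $F$, and let $B_j=V_0\cup\dots\cup V_j$. Put
\[
h=\lceil4\log n/\log d\rceil\le9+4M/\log d\le L.
\]
There is $i\le h$ with $|B_{i+1}|\le d^{1/4}|B_i|$, and then $d(F[B_{i+1}])\ge d^{0.65}$. As $F$ is bipartite, all these edges join consecutive layers. Hence, for some $j\le i$, the graph $F[V_j\cup V_{j+1}]$ has average degree at least $d^{0.65}/2$. Necessarily $j\ge1$, and this graph contains a path $y_0y_1\dots y_\Lambda$ with $y_0\in V_j$.

Put $u'=y_0$. For each even $m\le\Lambda$, a shortest $u$--$y_m$ path in $F$ followed by $y_my_{m-1}\dots y_0$ is a $u$--$u'$ path of length $j+m$. Let $A$ be the union of these paths. Since $\ell=O(\log d)$,
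\[
|A|\le\Lambda(h+2)\le(2\ell+10L)(11+4M/\log d)\le22\ell+M^6.
\]
Finally, $|A|+2M^{12}<\delta(F)$, so $S$ and $S'$ can be chosen in $F$.
\end{proof}

\subsubsection{Building walks}

We now set aside some legs, and in the long case some bodies, without spoiling the expansion. (A random partition serves a similar purpose in \cite{YY}.) Call the kept legs, without their cores, \emph{pieces}. In the long case the bodies are pieces too. Pieces are pairwise disjoint and have $O(\log d)$ vertices.

Select each piece independently with probability $1/10$. By Chernoff's inequality, the selected pieces cover more than a quarter of a given set of size at least $q$ with probability $\exp(-\Omega(q/\log d))$. Since $q\ge d^{1/3}$ and $\log n\le d^{1/100}$, we can fix a selection such that:
\begin{itemize}
\item at most a quarter of each neighbourhood in $G$, and of each set $E_h$ of each unit, is covered;
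\item each unit has at least $q/40$ selected legs;
\item in the long case, at least $3t^2$ bodies are selected.
\end{itemize}
Obtain $G'$ from $G$ by deleting the selected pieces and the $t\le q/4$ cores. At most $N/800$ vertices are deleted. At least half of every set $E_h$ survives, and $\delta(G')\ge D/4\ge3a$. We claim that
\begin{equation}\label{exp}
|\Gamma_{G'}[X]|\ge(1+\eta(x)/2)\,x\qquad\text{whenever }X\subseteq V(G')\text{ and }0<|X|=x\le0.9n.
\end{equation}
For $x<N/2$ this follows from Lemma~\ref{sparse}(2). For $x\ge N/2$, condition (A3) gives $|\Gamma_G(X)\setminus X|>\eta(x)x$, and by \eqref{eta} at most $\eta(x)x/2$ vertices were deleted.

\begin{claim}\label{spread}
Let $\mu$ be a distribution on $V(G')$ with $\|\mu\|_\infty\le1/x$, where $x\ge k^2$. There is a random walk in $G'$ with at most $L$ vertices, started from $\mu$, which ends at any given vertex with probability at most $1/(0.8n)$. Its load satisfies $\|p\|_\infty\le L/x$. If $x\le N$, then also $\|p\|_2^2=O(1/x)$.
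\end{claim}

\begin{proof}
Set $x_1=x$ and $x_{i+1}=(1+\eta(2x_i)/2)x_i$, stopping at the first $r$ with $x_r\ge0.8n$. Then $G'$ expands along this sequence. Indeed, apply \eqref{exp} to $X$ if $|X|\le x_i$, and to a subset of size $\lceil x_i\rceil$ otherwise.

The interval $[2^jx,2^{j+1}x)$ contains at most $1+2/\eta(2^{j+2}x)$ terms. This is $O(M^2)$ for each of the $O(M)$ relevant values of $j$, so $r=O(M^3)\le L$. If $x\le N$, the number of terms in the interval is $O((j+1)^2)$, and so
\[
\sum_ix_i^{-1/2}=O\Bigl(x^{-1/2}\sum_{j\ge0}(j+1)^22^{-j/2}\Bigr)=O(x^{-1/2}).
\]
Now apply Lemma~\ref{walk}.
\end{proof}

For unit $i$, choose a selected leg $h$ uniformly at random, and then a uniformly random vertex of $E_h\cap V(G')$. Apply Claim~\ref{spread} to this distribution with $x=q^2/80$. This gives a walk $W_i$ whose load $p_i$ satisfies
\begin{equation}\label{energy}
\|p_i\|_1\le L,\qquad\|p_i\|_2=O(1/q).
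\end{equation}
Put $f=p_1+\dots+p_t$.

We retain $3t^2$ adjusters. In the long case, retain adjusters with selected bodies and put $U_0=\emptyset$. In the short case, retain those whose bodies have the smallest values of $f$, and let $U_0$ be the union of these bodies. In both cases the retained bodies are disjoint from $G'-U_0$, the sets $S,S'$ lie in $G'$, and
\[
|U_0|\le69t^2M^6,\qquad f(U_0)\le\|f\|_1/M^5\le t/M.
\]

\subsubsection{Connecting the units}

We join pairs of cores one at a time, each pair at most once. A connection uses one selected leg of each of the two units, one retained adjuster, and two paths in $G'$. Each of these two paths $P$ will have at most $2L$ vertices and satisfy $f(P)\le1/(100t)$.

Let $U$ be the union of $U_0$ and all such paths used so far. There are at most $t^2$ of them, so
\[
|U|\le t^2M^7,\qquad f(U)\le t/50.
\]
Call unit $i$ \emph{good} if $p_i(U)\le1/20$. At every stage at least $t/2=k$ units are good. It therefore suffices to show that any two good units not yet joined can be joined. When no such pair remains, the cores of the good units are the branch vertices of the required subdivision.

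\begin{claim}\label{connect}
Let $1\le i,j\le t$, and let $X,Z\subseteq V(G')$ satisfy $|X|\ge t^2M^{12}$, $|Z|\le2t^2M^7$ and $p_i(Z)\le1/10$. For some unused selected leg $h$ of unit $i$, there is a path $P$ in $G'-Z$ from $E_h$ to $X$, with at most $2L$ vertices, such that
\[
f(P)+t\,p_j(P)\le1/(100t).
\]
\end{claim}

\begin{proof}
Put $g=f+tp_j$. Let $W'$ be the walk from Claim~\ref{spread} started uniformly on $X$. Its load $p'$ satisfies $\|p'\|_\infty\le1/(t^2M^8)$. By \eqref{energy},
\[
\E g(W_i)\le\|p_i\|_2\|g\|_2=O\Bigl(\frac t{q^2}\Bigr)=O\Bigl(\frac1{C^2t}\Bigr),\qquad
\E g(W')\le\|p'\|_\infty\|g\|_1\le\frac2{M^4t}.
\]
The walks $W_i$ and $W'$ meet $Z$ with probability at most $1/10$ and $2/M$ respectively. The walk $W_i$ starts from a used leg with probability at most $40t/q=80/C$.

Call an outcome of either walk \emph{acceptable} if it avoids $Z$, has $g$-value at most $1/(200t)$ and, in the case of $W_i$, starts from an unused leg. By Markov's inequality, each walk is acceptable with probability at least $3/4$. Hence for each walk, at least $0.6n$ vertices occur as the end of an acceptable outcome. These two sets intersect. The union of two acceptable outcomes with a common end contains the required path.
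\end{proof}

Let $i\ne j$ be good units not yet joined. At least $2t^2$ retained adjusters are unused. Apply Claim~\ref{connect} $t^2$ times with $Z=U$, each time taking $X$ to be the union of the sets $S$ of $t^2$ unused adjusters not yet reached. We obtain $t^2$ distinct adjusters, each with a path from unit $i$ to its set $S$. These paths are only candidates: they may intersect and may start from the same leg. Their union $Y$ satisfies
\[
|Y|\le2Lt^2,\qquad p_j(Y)\le1/100.
\]
Now apply Claim~\ref{connect} to unit $j$, with $Z=U\cup Y$ and with $X$ the union of the sets $S'$ of these $t^2$ adjusters. This gives a path $P'$ to the set $S'$ of one of them. Let $P\subseteq Y$ be the candidate path for that adjuster, and discard the other candidates.

Adding the two legs and four edges extends $P$ and $P'$ to disjoint paths from $v_i$ to $u$ and from $v_j$ to $u'$. They meet the body only in $u$ and $u'$, and their total length is some $m\le2\ell+4L+2$. Thus $\Lambda-m\in[L,\Lambda]$. Since $\Lambda$ is even and $v_i,v_j$ lie on the same side, $\Lambda-m$ has the parity of $\mathrm{dist}(u,u')$. The body therefore completes a $v_i$--$v_j$ path of length exactly $\Lambda$.

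The cores, selected legs and retained bodies lie outside $G'-U$, while $P$ and $P'$ lie inside it. So the new path is internally disjoint from all earlier connections and from all cores. This proves Lemma~\ref{embed}.\qed

\section{Proofs of Theorems \ref{explicit} and \ref{counter}}\label{apps}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Put $a=d/800$. By Proposition~\ref{core}(1), it suffices to find a $q$-bouquet, with $q$ of the claimed order, in every bipartite $Q\subseteq G$ with $d(Q)\ge8a$. We use Lemma~\ref{fromgrowth}.

(1) We first show that there is $\gamma=\gamma(H,s)>0$ such that every bipartite $H$-free graph of minimum degree at least $\delta$ satisfies
\begin{equation}\label{fur}
|\Gamma(X)|\ge\gamma\min\{\delta|X|,\ \delta^{s/(s-1)}\}\qquad\text{for all }X.
\end{equation}
The argument is that of \cite{AKS,F}. At the cost of a factor $2$, assume that $X$ is nonempty and lies on one side. Let $Y=\Gamma(X)$ and $h=|H|+s$. We may assume $|Y|\le\delta|X|/(2h)$.

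Call an $s$-subset of $X$ \emph{light} if it has fewer than $h$ common neighbours. Every $h$-subset of $X$ contains a light set, as otherwise $H$ embeds greedily. So a vertex $y$ with $d_y\ge h$ neighbours in $X$ is a common neighbour of at least $\binom{d_y}s/\binom hs$ light sets. These vertices satisfy $\sum d_y\ge\delta|X|/2$. Convexity and double counting give
\[
\frac{(\delta|X|/2)^s}{s^s|Y|^{s-1}}\le\sum_{y:\,d_y\ge h}\binom{d_y}s\le h\binom hs|X|^s,
\]
which proves \eqref{fur}.

Applying \eqref{fur} to subgraphs of minimum degree at least $a/2$ shows that $Q$ is $(N,a)$-sparse with $N=\Omega(a^{s/(s-1)})$. Also, every subgraph of minimum degree at least $3a$ expands along $(a,\gamma a^{s/(s-1)})$. Lemma~\ref{fromgrowth} with $r=2$ gives $q=\Omega(d^{s/(2(s-1))})$.

(2) Suppose $\ex(n,\cH)\le An^{1+\tau}$ for all $n$, and define $N$ by $N^\tau=a/(4A)$. Then $Q$ is $(N,a)$-sparse. Let $F\subseteq Q$ have minimum degree at least $3a$, and let $X\subseteq V(F)$ have size $x\ge1$. The graph induced by $\Gamma[X]$ is $(2x+1,4Ax^\tau)$-sparse. Lemma~\ref{sparse}(1) therefore gives $3ax/2\le4Ax^\tau|\Gamma[X]|$, and hence
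\[
|\Gamma[X]|\ge N^\tau x^{1-\tau}.
\]
So $F$ expands along $x_1=a$, $x_{i+1}=N^\tau x_i^{1-\tau}$, stopped at the first $r$ with $x_r\ge2^{-1/\tau}N$. For $i<r$ we have $x_{i+1}\ge2x_i$. Each step multiplies $\log(N/x_i)$ by $1-\tau$, so $r=O(\log\log d)$. Lemma~\ref{fromgrowth} gives $q=\Omega(\min\{d,\sqrt{N/r}\})$.
\end{proof}

\subsection{Upper bounds}\label{sharp}

The following is a form of the space constraint used in \cite{LM17,IKKL}.

\begin{lemma}\label{space}
Let $G$ be an $n$-vertex bipartite graph in which every ball of radius $R\ge2$ has at most $b$ vertices. If $G$ contains a $\TK_k$, then $k^2=O(b+n/R)$.
\end{lemma}

\begin{proof}
Keep $m\ge k/2$ branch vertices on one side. At most $2n/R$ of the paths between them have length at least $R$. If $\binom m2\ge4n/R$, then some branch vertex $v$ is within distance $R-1$ of at least $(m-1)/2$ others. Each path between two of these has an internal vertex within distance $R$ of $v$. Hence $m^2=O(b)$.
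\end{proof}

To see that Theorem~\ref{cruxthm} is optimal, we vary the parameters of an example from \cite{LM17}. Fix a large constant $\Delta$, and take an $m$-vertex $\Delta$-regular bipartite graph with second eigenvalue at most $\Delta/200$. Blow up each vertex into $y$ vertices. The result has $n=my$ vertices and degree $d=\Delta y$. By the expander mixing lemma, its $\frac1{100}$-crux lies between $n/200$ and $n$. For large $m$, balls of radius $\lfloor\frac12\log_\Delta m\rfloor$ have $O(y\sqrt m)$ vertices. By Lemma~\ref{space} and regularity, every clique subdivision has order $O(\min\{d,\sqrt{n/\log m}\})$, and $m=\Delta n/d$.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $A=8/(1-\tau)$, and let $\cH$ consist of all graphs $H$ with $e(H)>A|H|^{1+\tau}$. Then $\ex(n,\cH)\le An^{1+\tau}$. For each large integer $R$ we construct $\cH$-free graphs of arbitrarily large average degree $d$ in which every $\TK_k$ has $k^2=O(d^{1/\tau}/R)$.

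Put $p=2/(1+\tau)$ and $\Sigma=\{0,\dots,R\}$. Choose rationals $1\gg\varepsilon_1\gg\dots\gg\varepsilon_R>0$. Define a symmetric distribution $\nu$ on $\Sigma^2$ by
\[
\nu(j-1,j)=\nu(j,j-1)=\varepsilon_j\quad(1\le j\le R),\qquad\nu(0,0)=1-2\textstyle\sum_j\varepsilon_j,
\]
and let $\pi$ be its marginal. Consider
\[
\theta=\sum_{i,j}\frac{|\nu(i,j)-\pi(i)\pi(j)|}{(\pi(i)\pi(j))^{1/p}}.
\]
The term $(0,0)$ is $O(\varepsilon_1)$. A term with $i<j$ is $O(\varepsilon_j^{1-1/p}\pi(i)^{-1/p})$, and a term with $i=j\ge1$ is $O(\varepsilon_j^{2-2/p})$. So we may arrange that $\theta\le p-1$ and $\pi(0)\ge1/2$.

Take norms and means with respect to $\pi$, and write $f_0=f-\E f$. Ricard and Xu \cite{RX} proved that $\|f\|_p^2\ge(\E f)^2+(p-1)\|f_0\|_p^2$ for $1<p\le2$. Using $|f_0(i)|\le\pi(i)^{-1/p}\|f_0\|_p$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{hyper}
\sum_{i,j}\nu(i,j)f(i)g(j)\le\E f\,\E g+\theta\|f_0\|_p\|g_0\|_p\le\|f\|_p\|g\|_p.
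\end{equation}
The bound by $\|f\|_p\|g\|_p$ also holds for the product measures $\nu^m$ and $\pi^m$. To see this, apply \eqref{hyper} in the last coordinate and then use induction on the functions $u\mapsto\|f(u,\cdot)\|_p$ and $u\mapsto\|g(u,\cdot)\|_p$.

Let $T\subseteq\Sigma^m$ be the set of words with at least $R$ letters equal to $R$, and fix $m$ so that $\pi^m(T)\ge0.9$. Let $n$ be large and suitably divisible. Form a random bipartite graph $G$ with $\pi^m(u)n$ vertices of type $u$ on each side, for each $u\in T$. Join opposite vertices of types $u,w$ independently with probability
\[
n^{\tau-1}\frac{\nu^m(u,w)}{\pi^m(u)\pi^m(w)}.
\]
The expected number of edges is at least $0.8n^{1+\tau}$, so $d(G)\ge n^\tau/2$ with high probability.

Let $X$ be a set of $x$ vertices. Apply the product form of \eqref{hyper} to the proportions of each type that $X$ occupies on the two sides. This gives
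\[
\E e(G[X])\le n^{1+\tau}(x/n)^{2/p}=x^{1+\tau}.
\]
Also $\E e(G[X])=O_R(x^2n^{\tau-1})$. A sum of independent indicators with mean $\mu$ exceeds $y$ with probability at most $(e\mu/y)^y$. Use the first estimate when $x\ge\log^{2/\tau}n$ and the second otherwise. In both cases $\Pr(e(G[X])>Ax^{1+\tau})\le n^{-4x}$. By the union bound, $G$ is $\cH$-free with high probability.

Along an edge, each letter changes by at most one. So throughout a ball of radius $R-1$, some fixed $R$ letters are nonzero, and the ball has at most $2n\cdot2^{-R}$ vertices. Lemma~\ref{space} now gives $k^2=O(n/R)=O(d(G)^{1/\tau}/R)$.
\end{proof}

\section{Concluding remarks}\label{remarks}

Theorem~\ref{cruxthm} can be read as a statement about small dense subgraphs. A graph with no balanced $\TK_k$ and average degree $d\ge Ck$, for a large constant $C$, has a subgraph of average degree at least $d/100$ on $O(k^2\log(2+k^2/d))$ vertices. A statement of this type for ordinary subdivisions, with the logarithm raised to the power $22$, is used by Liu and Luo \cite{LL} to colour graphs with no $\TK_k$.

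Corollary~\ref{classes} reduces the balanced problem to the unbalanced one for every forbidden family, but we have not determined $f_\cH$ in all cases. When $\tau\ge1/2$, Theorems~\ref{explicit}(2) and~\ref{counter} show that the worst loss relative to $d^{1/(2\tau)}$ is unbounded and is at most $O(\sqrt{\log\log d})$. Its exact order is open. It is also open whether the loss is bounded for every single forbidden graph $H$. By Lemma~\ref{fromgrowth}, it is bounded whenever vertex sets in $H$-free graphs of minimum degree $d$ expand to size $\Omega(d^{1/\tau})$ in boundedly many steps.

\end{document}
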